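\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Zx}{\widehat{\mathbb{Z}}^{\times}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\free}{\mathrm{free}}

\title[Regularity through the Heisenberg group]{On regularity of profinite isomorphisms between cusped hyperbolic 3-manifolds: a short proof through the Heisenberg group}
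\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's theorem that every profinite isomorphism between the fundamental groups of cusped finite-volume hyperbolic 3-manifolds is regular and peripheral regular. By a theorem of Liu, such an isomorphism is integral on first homology up to a scalar $\lambda\in\Zx$. We find a finite cover in which a product of peripheral elements lies in the commutator subgroup and survives in a Heisenberg quotient. This product is scaled both by $\lambda$ and by $\lambda^2$, which forces $\lambda=\pm1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The finite quotients of a finitely generated group $G$ assemble into its profinite completion $\widehat G$. An isomorphism $\widehat G\to\widehat H$ has no reason to carry $G$ to $H$, and a basic problem in profinite rigidity is to decide how much of the discrete structure it must preserve. This note concerns two such structures in a cusped hyperbolic 3-manifold group: the first integral homology and the peripheral subgroups.

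\begin{convention}
All 3-manifolds are connected and orientable. A \emph{cusped hyperbolic 3-manifold} is a compact 3-manifold with non-empty toral boundary whose interior has a complete hyperbolic metric of finite volume. Its \emph{peripheral subgroups} are the conjugates of the fundamental groups of its boundary tori, and their elements are called \emph{peripheral}. A bar denotes closure in the profinite completion, and $C_g(x)=gxg^{-1}$.
\end{convention}

\subsection{Regularity and peripheral regularity}
The first of the following notions is due to Boileau--Friedl \cite{BF20}, and the second to Xu \cite{Xu24,Xu25}.

\begin{definition}
For finitely generated groups $G$ and $H$, an isomorphism $\widehat G\to\widehat H$ is \emph{regular} if the map $\widehat{G^{\ab}}\to\widehat{H^{\ab}}$ that it induces is the completion of an isomorphism $G^{\ab}\to H^{\ab}$.
\end{definition}

\begin{definition}\label{def:peripheral}
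Let $M$ and $N$ be cusped hyperbolic 3-manifolds, with one peripheral subgroup $P_i\le\pi_1M$ or $Q_j\le\pi_1N$ chosen for each boundary torus. An isomorphism $f:\widehat{\pi_1M}\to\widehat{\pi_1N}$ \emph{respects the peripheral structure} if the boundary tori can be matched bijectively so that, after renumbering, $C_{g_i}(f(\overline{P_i}))=\overline{Q_i}$ for some $g_i\in\widehat{\pi_1N}$. It is \emph{peripheral regular} if, moreover, each of the maps
\[
C_{g_i}\circ f:\ \widehat{P_i}\cong\overline{P_i}\longrightarrow\overline{Q_i}\cong\widehat{Q_i}
\]
is regular.
\end{definition}

Our purpose is to give a new proof of the following result.

\begin{theorem}[{Xu \cite[Theorem 1.4]{Xu25}}]\label{thm:main}
Let $M$ and $N$ be cusped hyperbolic 3-manifolds. Every isomorphism $f:\widehat{\pi_1M}\to\widehat{\pi_1N}$ is regular and peripheral regular.
\end{theorem}

Two weaker statements came first. Liu \cite{Liu23} showed that the map induced by $f$ on homology is an integral isomorphism multiplied by a unit $\lambda\in\Zx$, and Xu \cite{Xu24} showed the same for the peripheral subgroups. The content of Theorem~\ref{thm:main} is therefore that $\lambda=\pm1$. The proof in \cite{Xu25} defines a degree for $f$ in relative profinite homology and computes it twice. The boundary tori give $\pm\lambda^2$. Hyperbolic Dehn filling, followed by a virtual domination of the 3-torus \cite{LS18,Liu25}, gives $\pm\lambda^3$.

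We compare $\lambda$ with $\lambda^2$ instead, and this can be done on a single group element. The model is the boundary of a once-punctured torus. As a peripheral element it is scaled by $\lambda$. As a commutator of two elements, each scaled by $\lambda$ in homology, it is scaled by $\lambda^2$ in a Heisenberg quotient. To realize this model we take a surface with boundary that is not a virtual fiber, and retract a finite-index subgroup onto its fundamental group.

Apart from textbook material, the proof quotes three results, stated in Section~\ref{sec:prelim}: Liu's theorem, the detection of cusps by Wilton--Zalesskii, and the virtual retraction theorem for subgroups. Results of these three kinds already underlie the weaker peripheral statement of \cite{Xu24}. The only additional demand we make is a virtual retraction onto one surface subgroup. No lemma of \cite{Xu24} or \cite{Xu25} is assumed.

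\begin{remark}
The argument needs a cusp, and we make no claim about closed manifolds.
\end{remark}

\subsection*{Recent related works}
There are now other proofs that $\lambda=\pm1$. They also start from Liu's theorem, and they have the merit of covering closed manifolds.

Hanany \cite{Han26} builds on the equality $\lambda^2=1$ of \cite{Liu25}. That route aligns virtual fibrations and compares their Alexander polynomials in a completed group ring. It then uses a theorem of Ueki, the existence of virtual homological eigenvalues off the unit circle \cite{Liu20}, Mahler's $p$-adic transcendence theorem, and Schinzel's theorem on primitive divisors. Hou \cite{Hou26} compares $\lambda^3$ with $\lambda^4$ in top-dimensional cohomology, using virtual domination and a triple Massey product evaluated on a Heisenberg cocycle. Regularity also appears in \cite[Theorem 10.2]{Xu26}, as a step towards the profinite rigidity of lattices in $\mathrm{PSL}(2,\mathbb C)$ among themselves.

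The strategy of playing two powers of $\lambda$ against each other is Xu's, and the Heisenberg group occurs in this context in Hou's work. Our contribution is to make the comparison on peripheral elements, in Sections~\ref{sec:heis} and~\ref{sec:calc}. This removes the need for profinite cohomology, Dehn filling, virtual domination, Alexander polynomials and algebraic number theory.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the quoted results. Section~\ref{sec:zx} follows the unit $\lambda$ to finite covers and to the cusps. Section~\ref{sec:heis} constructs the Heisenberg quotient. Section~\ref{sec:calc} shows that $\lambda=\pm1$ and deduces Theorem~\ref{thm:main}, restated as Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Profinite groups}
Hyperbolic 3-manifold groups are finitely generated and linear, hence residually finite, and we regard them as subgroups of their completions. Isomorphisms between these completions are automatically continuous \cite{NS07}. Taking closures is a bijection from the finite-index subgroups $G'\le G$ to the open subgroups of $\widehat G$, and $\overline{G'}=\widehat{G'}$; see \cite[Section 3.2]{RZ10}. A homomorphism $\alpha$ from $G$ to a profinite group extends uniquely to a continuous homomorphism $\widehat\alpha$ on $\widehat G$. For an element $y$ of a profinite group and $\lambda\in\Zh$, the power $y^\lambda$ is defined by extending $n\mapsto y^n$ in this way.

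A finitely generated abelian group $A$ embeds in $\widehat A=\Zh\otimes A$. We write $A_{\free}$ for $A$ modulo its torsion.

\begin{lemma}\label{lem:units}
If $\lambda,\mu\in\Zx$ and $\lambda\Z\cap\mu\Z\neq0$, then $\mu=\pm\lambda$.
\end{lemma}

\begin{proof}
Write $m\lambda=n\mu$ with $m,n$ non-zero integers. Since $\Zh$ is torsion-free, we may take $m$ and $n$ coprime. Reducing modulo a prime $p$ shows that $p$ divides $m$ exactly when it divides $n$. So $m,n\in\{\pm1\}$.
\end{proof}

\subsection{Hyperbolic 3-manifold groups}
Throughout this subsection, $M$ and $N$ are cusped hyperbolic 3-manifolds.

\begin{theorem}[{Liu \cite[Theorem 1.2]{Liu23}}]\label{thm:liu}
For every isomorphism $f:\widehat{\pi_1M}\to\widehat{\pi_1N}$, the induced map
\[
\Zh\otimes H_1(M;\Z)_{\free}\longrightarrow\Zh\otimes H_1(N;\Z)_{\free}
\]
has the form $\lambda\otimes\phi$, where $\lambda\in\Zx$ and $\phi:H_1(M;\Z)_{\free}\to H_1(N;\Z)_{\free}$ is an isomorphism.
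\end{theorem}

We then say that $f$ is \emph{$\lambda$-regular}. Replacing $\phi$ by $-\phi$ shows that $f$ is also $(-\lambda)$-regular. Every homomorphism $\alpha:\pi_1N\to\Z^k$ factors through $H_1(N;\Z)_{\free}$, so
\begin{equation}\label{eq:scale}
\widehat\alpha\bigl(f(\pi_1M)\bigr)=\lambda\cdot\alpha(\pi_1N)\subseteq\Zh^k .
\end{equation}

\begin{theorem}[{Wilton--Zalesskii \cite[Proposition 3.1]{WZ19}}]\label{thm:wz}
A closed abelian subgroup of $\widehat{\pi_1N}$ that is not procyclic is conjugate into $\overline{\pi_1T}$ for exactly one boundary torus $T$ of $N$.
\end{theorem}

A subgroup $K\le H$ is a \emph{virtual retract} if there are a finite-index subgroup $H'\le H$ containing $K$ and a homomorphism $H'\to K$ that is the identity on $K$. A \emph{virtual fiber subgroup} of $\pi_1N$ is the fundamental group of a connected fiber in a finite cover of $N$ that fibers over the circle. Since $N$ is cusped and hyperbolic, such a subgroup is free and non-abelian.

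\begin{theorem}[Virtual retraction theorem]\label{thm:retract}
A finitely generated subgroup of $\pi_1N$ that contains no virtual fiber subgroup is a virtual retract.
\end{theorem}

This is a standard combination of published results; see \cite{AFW15} for an account. By tameness \cite{Ago04,CG06} and the covering theorem \cite{Can96}, such a subgroup is geometrically finite, hence relatively quasiconvex \cite{Hru10}. The group $\pi_1N$ is virtually compact special by Wise \cite{Wis21}, so its relatively quasiconvex subgroups are virtual retracts by Chesebro--DeBlois--Wilton \cite[Theorem 1.3]{CDW12}.

In particular, every peripheral subgroup $Q$ is a virtual retract. If $r:H'\to Q$ is a retraction, then $\widehat r$ is a left inverse of $\widehat Q\to\widehat{H'}$. Hence $\overline Q=\widehat Q\cong\Zh^2$, and $\widehat r$ is the identity on $\overline Q$.

\section{\texorpdfstring{$\Zx$}{Z}-regularity on finite covers and on cusps}\label{sec:zx}

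In this section, $G=\pi_1M$ and $H=\pi_1N$ are the groups of cusped hyperbolic 3-manifolds, and $f:\widehat G\to\widehat H$ is a $\lambda$-regular isomorphism. The two results below are due to Xu; see \cite[Section 4]{Xu25} and \cite[Theorem 7.2]{Xu24}. We include direct proofs.

\begin{lemma}\label{lem:cover}
Let $H'\le H$ have finite index, and put $G'=G\cap f^{-1}(\overline{H'})$. Then the restriction $f:\widehat{G'}\to\widehat{H'}$ is a $\lambda$-regular isomorphism.
\end{lemma}

\begin{proof}
The restriction is an isomorphism between the completed groups of two finite covers, so it is $\mu$-regular for some $\mu\in\Zx$ by Theorem~\ref{thm:liu}. Since $N$ has a boundary torus, there is a non-zero homomorphism $\alpha:H\to\Z$, and it remains non-zero on $H'$. Applying \eqref{eq:scale} to the restriction and then to $f$ gives
\[
0\neq\mu\cdot\alpha(H')=\widehat\alpha(f(G'))\subseteq\widehat\alpha(f(G))\subseteq\lambda\Z .
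\]
So $\mu=\pm\lambda$ by Lemma~\ref{lem:units}.
\end{proof}

\begin{proposition}\label{prop:cusp}
The isomorphism $f$ respects the peripheral structure. Whenever $P\le G$ and $Q\le H$ are peripheral subgroups with $C_g(f(\overline P))=\overline Q$, the map $C_g\circ f:\widehat P\to\widehat Q$ equals $\lambda\otimes\psi$ for an isomorphism $\psi:P\to Q$.

In particular, for every peripheral $y\in H$ there is an $x\in G$ such that $f(x)$ is conjugate to $y^\lambda$ in $\widehat H$.
\end{proposition}

\begin{proof}
Choose $P_i$ and $Q_j$ as in Definition~\ref{def:peripheral}. Their closures are isomorphic to $\Zh^2$. By Theorem~\ref{thm:wz}, each $f(\overline{P_i})$ is conjugate into some $\overline{Q_j}$, and each $f^{-1}(\overline{Q_j})$ is conjugate into some $\overline{P_i}$. The uniqueness in that theorem makes these two assignments mutually inverse. So for matched indices, $f(\overline{P_i})$ and $\overline{Q_j}$ are each conjugate into the other. Their images in any finite quotient of $\widehat H$ then have the same order, so the inclusions are equalities. This proves the first assertion.

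Conjugation acts trivially on homology, so $C_g\circ f$ is $\lambda$-regular, and we may assume that $f(\overline P)=\overline Q$. Let $r:H'\to Q\cong\Z^2$ be a retraction from a finite-index subgroup. The subgroup $G'$ of Lemma~\ref{lem:cover} contains $P$. By that lemma and \eqref{eq:scale},
\[
f(P)=\widehat r(f(P))\subseteq\widehat r(f(G'))=\lambda\cdot Q .
\]
Thus $\psi=\lambda^{-1}\cdot f|_P$ is an injective homomorphism $P\to Q$ whose image is dense in $\widehat Q$. No proper subgroup of $\Z^2$ is dense in $\Zh^2$, so $\psi$ is an isomorphism. By continuity, $f=\lambda\otimes\psi$ on $\widehat P$.

For the last assertion, choose $Q$ containing $y$ and take $x=\psi^{-1}(y)$.
\end{proof}

\section{A virtual Heisenberg quotient}\label{sec:heis}

For $R=\Z$ or $\Zh$, let $\Heis(R)$ be the set $R^3$ with the product
\[
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\]
The group $\Heis(\Zh)$ is profinite and contains $\Heis(\Z)$. The element $z=(0,0,1)$ is central, $z^c=(0,0,c)$ for all $c\in R$, and
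\begin{equation}\label{eq:comm}
[(a,b,c),(a',b',c')]=z^{\,ab'-a'b}.
\end{equation}

\begin{proposition}\label{prop:heis}
Every cusped hyperbolic 3-manifold $N$ has a finite cover $N'$ that admits peripheral elements $y_1,\dots,y_n\in\pi_1N'$ and a homomorphism $\rho:\pi_1N'\to\Heis(\Z)$ such that
\begin{enumerate}[leftmargin=*]
\item $y_1\cdots y_n$ lies in the commutator subgroup of $\pi_1N'$;
\item $\rho(y_1)=z$, and $\rho(y_j)=1$ for $j\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two steps are a familiar way of finding a surface that is not a virtual fiber; compare Cooper--Long--Reid \cite{CLR97}.

\smallskip
\textbf{Step 1: three cusps.} Since $\pi_1N$ has a non-abelian free subgroup, it has elements $u,v$ with $[u^2,v^2]\ne1$. Choose a finite quotient in which this commutator survives. A subgroup of index at most $2$ in this quotient contains all squares, so it is not abelian. The image of a peripheral subgroup therefore has index at least $3$, and the associated regular cover has at least three boundary tori. Replacing $N$ by this cover, we assume that $N$ has $k\geq 3$ boundary tori.

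\smallskip
\textbf{Step 2: a surface.} Fix a boundary torus $T$. By Poincar\'e--Lefschetz duality (``half lives, half dies''), the image of $H^1(N;\Q)\to H^1(\partial N;\Q)$ has dimension $k>2=\dim H^1(T;\Q)$. Hence some $\alpha\in H^1(N;\Z)$ vanishes on $T$ but not on $\partial N$.

Represent the dual of $\alpha$ by a properly embedded, oriented, incompressible surface. Its boundary is dual to $\alpha|_{\partial N}\neq 0$, so some component $S$ has $[\partial S]\ne0$ in $H_1(\partial N;\Z)$. By the loop theorem, $\pi_1S$ injects into $\pi_1N$. Moreover, $\alpha$ vanishes on $\pi_1S$, because loops in $S$ can be pushed off the dual surface.

In a cusped hyperbolic 3-manifold, properly embedded discs and incompressible annuli are boundary-parallel, so their boundaries are null-homologous in $\partial N$. Thus $S$ is neither a disc nor an annulus. If $S$ has positive genus, put $\Sigma=S$. Otherwise $S$ is planar with at least three boundary circles. In that case, let $\Sigma$ be the triple cover given by the map $H_1(S;\Z)\to\Z/3$ that sends three boundary circles to $1$ and the others to $0$. It has genus one by the Riemann--Hurwitz formula.

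In both cases we obtain a subgroup of $\pi_1N$, contained in $\ker\alpha$, of the form
\[
K=\pi_1\Sigma=\bigl\langle a_1,b_1,\dots,a_g,b_g,y_1,\dots,y_n\ \big|\ [a_1,b_1]\cdots[a_g,b_g]=y_1\cdots y_n\bigr\rangle ,
\]
where $g,n\ge1$ and the boundary elements $y_j$ are peripheral in $\pi_1N$.

\smallskip
\textbf{Step 3: a retraction.} Suppose that $K$ contains a virtual fiber subgroup $F$. Then $F$ is normal in a finite-index subgroup $H_0\le\pi_1N$, with $H_0/F\cong\Z$. The class $\alpha$ vanishes on $F$ but not on $H_0$, so $F=H_0\cap\ker\alpha$. Hence $F$ contains $H_0\cap\pi_1T\cong\Z^2$, which is impossible because $F$ is free.

Theorem~\ref{thm:retract} now gives a finite cover $N'$ with $K\le\pi_1N'$ and a retraction $r:\pi_1N'\to K$. The $y_j$ remain peripheral in $\pi_1N'$, and the relation in $K$ gives (1). Define $\rho_0:K\to\Heis(\Z)$ by
\[
a_1\mapsto(1,0,0),\qquad b_1\mapsto(0,1,0),\qquad y_1\mapsto z,
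\]
sending all other generators to the identity. This respects the relation by \eqref{eq:comm}, and $\rho=\rho_0\circ r$ satisfies (2).
\end{proof}

\section{Calculation in the Heisenberg group}\label{sec:calc}

\begin{proposition}\label{prop:sign}
Let $M$ and $N$ be cusped hyperbolic 3-manifolds. If an isomorphism $f:\widehat{\pi_1M}\to\widehat{\pi_1N}$ is $\lambda$-regular, then $\lambda=\pm1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover}, we may replace $N$ by the cover in Proposition~\ref{prop:heis}, and $M$ by the corresponding cover, without changing $\lambda$. Write $G=\pi_1M$ and $H=\pi_1N$ for the new groups, and let $y_1,\dots,y_n$ and $\rho$ be as in that proposition. By Proposition~\ref{prop:cusp}, there are $x_j\in G$ with $f(x_j)$ conjugate to $y_j^\lambda$. Put
\[
x=x_1\cdots x_n,\qquad \sigma=\widehat\rho\circ f:\widehat G\longrightarrow\Heis(\Zh).
\]
We evaluate $\sigma(x)$ in two ways.

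First, $\sigma(x_j)$ is conjugate to the central element $\rho(y_j)^\lambda$, and so is equal to it. Therefore
\[
\sigma(x)=z^{\lambda}.
\]

Second, the class of $f(x)$ in $\widehat{H^{\ab}}$ is $\lambda\cdot[y_1\cdots y_n]=0$. The map $G^{\ab}\hookrightarrow\widehat{G^{\ab}}\cong\widehat{H^{\ab}}$ induced by $f$ is injective, so $x$ is a finite product of commutators of elements of the discrete group $G$. Apply \eqref{eq:scale} to the homomorphism $H\to\Z^2$ given by the first two coordinates of $\rho$. It shows that the first two coordinates of every element of $\sigma(G)$ lie in $\lambda\Z$. By \eqref{eq:comm}, we get
\[
\sigma(x)=z^{m\lambda^2}\quad\text{for some }m\in\Z .
\]

Thus $\lambda=m\lambda^2$. Lemma~\ref{lem:units} gives $\lambda^2=\pm\lambda$, and so $\lambda=\pm1$.
\end{proof}

It remains to read off Theorem~\ref{thm:main}, taking account of the torsion in homology.

\begin{corollary}\label{cor:main}
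Let $M$ and $N$ be cusped hyperbolic 3-manifolds. Every isomorphism $f:\widehat{\pi_1M}\to\widehat{\pi_1N}$ is regular and peripheral regular.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:liu} and Proposition~\ref{prop:sign}, $f$ is $1$-regular. Proposition~\ref{prop:cusp} with $\lambda=1$ says that $f$ is peripheral regular.

Put $A=H_1(M;\Z)$ and $B=H_1(N;\Z)$. Completion does not change the finite torsion summand, so $A$ is the full preimage of $A_{\free}$ under $\widehat A\to\widehat{A_{\free}}$, and likewise for $B$. Since $f$ is $1$-regular, the isomorphism $\widehat{A_{\free}}\to\widehat{B_{\free}}$ that it induces carries $A_{\free}$ onto $B_{\free}$. Hence $f_*:\widehat A\to\widehat B$ carries $A$ onto $B$. By continuity, $f_*$ is the completion of this isomorphism $A\to B$, so $f$ is regular.
\end{proof}

\end{document}
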